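\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\BS}[1]{\boldsymbol{#1}}
\newcommand{\ug}{\BS{u}}
\newcommand{\vg}{\BS{v}}
\newcommand{\wg}{\BS{w}}
\newcommand{\fg}{\BS{f}}
\newcommand{\Wg}{\BS{W}}
\newcommand{\om}{\BS{\omega}_1}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}

\title[Large periodic solutions to a fluid--structure system]{Time-periodic strong solutions to a fluid--structure system with large data and no structural damping}
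\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the 2D Navier--Stokes equations in a channel whose upper wall is a clamped Euler--Bernoulli beam, damped or not, with a time-periodic inflow and outlet pressure. We prove that periodic strong solutions exist for data of any size if the mean outlet pressure is high enough or the beam is stiff enough. In general, collapse of the channel is the only obstruction to existence, and it does occur. For small data the solution is unique among those which stay away from collapse. Without this restriction uniqueness fails, even for arbitrarily small data.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the response of a viscous fluid in a compliant channel to a periodic pulsation, a standard model for blood flow in an artery. Casanova \cite{Ca} constructed time-periodic strong solutions when the wall is a damped beam and the pulsation is small, and left their uniqueness open. We remove the damping, allow pulsations of any size, and answer the uniqueness question.

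Let $L>0$ and $\Omega=(0,L)\times(0,1)$. The left, right, bottom and top sides of $\Omega$ are $\Gamma_i$, $\Gamma_o$, $\Gamma_b$ and $\Gamma_s$, and we identify $\Gamma_s$ with $(0,L)$. If $\eta$ is the displacement of the beam and $h=1+\eta>0$, the fluid fills
\[\Omega_h=\{(x,y)\mid 0<x<L,\ 0<y<h\},\]
whose upper boundary is denoted by $\Gamma_h$. Given $T>0$, we study for $t\in\T=\R/T\mathbb Z$ the system
\begin{equation}\label{sys}
\begin{aligned}
&\ug_t+(\ug\cdot\nabla)\ug-\DIV\sigma(\ug,p)=0,\quad\DIV\ug=0\ \text{ in }\Omega_{h(t)},\\
&\ug=\eta_t\e_2\ \text{ on }\Gamma_{h(t)},\quad \ug=\om\ \text{ on }\Gamma_i,\quad \ug=0\ \text{ on }\Gamma_b,\\
&u_2=0\ \text{ and }\ p+\tfrac12|\ug|^2=\omega_2\ \text{ on }\Gamma_o,\\
&\eta_{tt}-\beta\eta_{xx}-\gamma\eta_{txx}+\alpha\eta_{xxxx}=-\e_2\cdot\sigma(\ug,p)_{|\Gamma_{h(t)}}\mathbf N\ \text{ on }\Gamma_s,\\
&\eta=\eta_x=0\ \text{ on }\{0,L\}.
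\end{aligned}
\end{equation}
Here $\sigma(\ug,p)=-pI+\nu(\nabla\ug+\nabla\ug^T)$, $\mathbf N=(-h_x,1)$, $\nu,\alpha>0$ and $\beta,\gamma\ge0$. The data $\omega=(\om,\omega_2)$ belong to
\[\D=\big(L^2(\T;\mathbf B)\cap H^1(\T;\BS H^{-1/2}(\Gamma_i))\big)\times L^2(\T;H^{1/2}(\Gamma_o)),\qquad \mathbf B=H^{3/2}_0(\Gamma_i)\times H^{3/2}_{00}(\Gamma_i)\]
(see Section \ref{spaces}). A \emph{strong solution} is a solution with $\min h>0$ such that, once $\Omega_{h(t)}$ is mapped onto $\Omega$,
\begin{equation}\label{class}
\begin{gathered}
\ug\in L^2(\T;\BS H^2(\Omega))\cap H^1(\T;\BS L^2(\Omega)),\qquad p\in L^2(\T;H^1(\Omega)),\\
\eta\in L^2(\T;H^{7/2}\cap H^2_0(\Gamma_s))\cap H^1(\T;H^{3/2}(\Gamma_s))\cap H^2(\T;H^{-1/2}(\Gamma_s)).
\end{gathered}
\end{equation}
The beam equation is understood in the sense of distributions.

Three groups of earlier results are relevant. The first concerns the Cauchy problem in a channel which is periodic in $x$. Global strong solutions are obtained in \cite{GH} for $\gamma>0$. For $\gamma=0$ the linear semigroup is no longer analytic. Local strong solutions are then constructed in \cite{BT1,BT2}, solutions up to contact in \cite{SS}, and contact in finite time is excluded in \cite{Liu}.

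The second concerns periodic strong solutions. After \cite{Ca}, they were obtained for a plate in \cite{CK} and for a multilayered structure in \cite{BMR}. These works assume a damped structure and small data.

The third concerns periodic weak solutions. For undamped plates and shells they are constructed in \cite{MS1,MS2,MR,Mi}, under a smallness condition on the forcing. The compressible problem is treated in \cite{KMNT}, for a damped beam and a geometry in which contact cannot occur. We know of no earlier result on periodic strong solutions with an undamped beam or with large data, although no size restriction is needed for the forced Navier--Stokes equations in a rigid planar domain \cite{Ta}.

Our strategy is the following. In Section \ref{linear} we prove maximal $L^2$-regularity for the linear system in a moving domain, with an a priori estimate which involves only the energy norm of the geometry and the minimal height. In Section \ref{nonlinear} we bound the energy of periodic solutions and apply the Leray--Schauder degree. The key to this bound is a trace inequality whose constant does not depend on the shape of the channel (Lemma \ref{trace}). The only quantity left uncontrolled is
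\[\mu(\eta)=\sup_{x,t}\ \max\Big\{\frac1{1+\eta(x,t)},\ \frac{-\eta(x,t)}{x^{2/3}}\Big\}\ge1 .\]
It is finite for every strong solution. It is large only if the beam nearly touches the bottom or folds down against the inlet, and it equals $1$ if $\eta\ge0$. To state the results, let $\phi\in H^2_0(\Gamma_s)$ solve $\alpha\phi_{xxxx}-\beta\phi_{xx}=1$.

\begin{theorem}\label{main}
Let $T,R,\alpha>0$ and $\beta,\gamma\ge0$. There exist $K=K(L,T,\nu,R)$ and $P_0=P_0(L,T,\nu,R,\alpha,\beta)$ such that the following holds for all $\omega\in\D$ with $\n\omega_\D\le R$.
\begin{enumerate}
\item[(i)] If $K\n\omega_\D\le\sqrt{\alpha(\alpha+\beta)}$, then \eqref{sys} has a strong solution with $\mu(\eta)<2$.
\item[(ii)] For every constant $P\ge P_0$, system \eqref{sys} with data $(\om,\omega_2+P)$ has a strong solution with $\mu(\eta)<2$.
\end{enumerate}
On the other hand, there is no strong solution for the constant data $(0,P)$ if $P\le-1/\max\phi$.
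\end{theorem}

Part (i) covers small data for any beam and arbitrary data for a stiff beam. Part (ii) covers any beam and any pulsation. Both follow from a continuation principle.

\begin{theorem}\label{cont}
Let $\omega\in\D$, let $(\omega^s)_{0\le s\le1}$ be a continuous path in $\D$ from $0$ to $\omega$, and let $\kappa>1$. Then \eqref{sys} has a strong solution with $\mu(\eta)<\kappa$, unless for some $s$ it has a strong solution with data $\omega^s$ and $\mu(\eta)=\kappa$.
\end{theorem}

The same quantity governs uniqueness.

\begin{theorem}\label{uniq}
Let $T,\alpha>0$ and $\beta,\gamma\ge0$.
\begin{enumerate}
\item[(i)] For every $\kappa\ge2$ there is $R_\kappa>0$ such that, if $\n\omega_\D\le R_\kappa$, system \eqref{sys} has exactly one strong solution with $\mu(\eta)\le\kappa$.
\item[(ii)] For every small enough $q>0$, system \eqref{sys} with $\om=-6q\,y(1-y)\e_1$ and $\omega_2=0$ has at least two strong solutions. One satisfies $\min h>1/2$. Another is stationary and satisfies $\min h\le Cq^{1/3}$.
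\end{enumerate}
\end{theorem}

When the inflow vanishes, Theorems \ref{cont} and \ref{uniq}(i) also hold with $\mu(\eta)$ replaced by $1/\min h$. We do not know whether this is true for a general inflow, nor whether uniqueness for small data can fail without suction at the inlet. Multiple steady states have been computed for related channel models at large Reynolds numbers \cite{WLS,HBES}. The second solution in Theorem \ref{uniq}(ii), built in Section \ref{second}, is instead a purely viscous effect.

We measure time regularity in $L^2$, whereas the main theorem of \cite{Ca} uses H\"older spaces. For $\gamma>0$ and small H\"older data, Theorem \ref{uniq}(i) shows that our solution is the one of \cite{Ca}. For general data, further regularity is given by Theorem \ref{reg}.

\subsection{The system in the reference domain}
For $M\ge1$ let
\[\G_M=\{h\mid h-1\in H^2_0(\Gamma_s),\ \n{h-1}_{H^2}\le M,\ h\ge1/M\}.\]
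We identify functions on $\Omega_h$ and on $\Omega$ through $y=zh(x)$. The gradient and the Laplacian become $\nabla_h=(\partial_x-zh_xh^{-1}\partial_z,\ h^{-1}\partial_z)$ and
\[\Delta_h=\partial_x^2-\frac{2zh_x}{h}\partial_x\partial_z+\frac{1+z^2h_x^2}{h^2}\partial_z^2+z\Big(\frac{2h_x^2}{h^2}-\frac{h_{xx}}h\Big)\partial_z .\]
In integrals over $\Omega_h$, derivatives are always taken in the physical variables. We set
\begin{gather*}
D_h\ug=h\nabla_h\cdot\ug=\DIV\ug+Q_{h-1}\ug,\qquad Q_k\ug=ku_{1,x}-zk_xu_{1,z},\\
\TT_h(\ug,p)=(p-\nu\mathbf N\cdot\nabla_hu_2)_{|\Gamma_s},\qquad A=\alpha\partial_x^4-\beta\partial_x^2,\qquad \Lambda=\partial_t^2+A-\gamma\partial_t\partial_x^2 .
\end{gather*}
The operator $A$ has clamped boundary conditions, and $a(\eta,\zeta)=\int_0^L(\alpha\eta_{xx}\zeta_{xx}+\beta\eta_x\zeta_x)$ is its form. Since $u_1=0$ on $\Gamma_h$, we have $\ug_y\cdot\mathbf N=\DIV\ug=0$ there, so the force on the beam is $\TT_h(\ug,p)$. For $U=(\ug,p,\eta)$ and a given $h$ define
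\[\LL(h)U=\Big(\ug_t+\frac{h_t}{2h}\ug-\nu\Delta_h\ug+\nabla_hp,\ D_h\ug,\ \Lambda\eta-\TT_h(\ug,p),\ \ug_{|\Gamma_i},\ p_{|\Gamma_o}\Big).\]
The term $h_t\ug/2h$ is included so that $\LL(h)$ has an exact energy identity. The other boundary conditions will be part of the function spaces, and \eqref{sys} reads
\begin{equation}\label{ref}
\LL(h)U=N(U)+(0,0,0,\om,\omega_2),\qquad h=1+\eta,
\end{equation}
where
\[N(U)=\Big(\frac{h_t}{h}\big(z\ug_z+\tfrac12\ug\big)-(\ug\cdot\nabla_h)\ug,\ 0,\ 0,\ 0,\ -\tfrac12|\ug|^2\Big).\]

\subsection{Function spaces}\label{spaces}
The $L^2$ norm in space is written $\n\cdot$. On an interval, $H^{-1/2}=(H^{1/2})'$, $H^{3/2}_0=H^{3/2}\cap H^1_0$, and $H^s_{00}$ consists of the functions whose extension by zero is in $H^s(\R)$; see \cite{LM}. Let $H^1_o$ and $H^1_{io}$ be the subspaces of $H^1(\Omega)$ of functions vanishing on $\Gamma_o$ and on $\Gamma_i\cup\Gamma_o$, and let $\n\cdot_{-1}$ be the norm of $(H^1_o)'$. Put $[\ug]=\n\ug_{H^1}^{1/2}\n\ug_{H^2}^{1/2}$. The trace inequality on vertical segments and the Sobolev inequalities give, for $c=c(x)\in L^2(\Gamma_s)$,
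\begin{equation}\label{prod}
\n{c\ug}+\n{c\nabla\ug}\le C\n c\,[\ug],\qquad \n\ug_{W^{1,4}}\le C[\ug],
\end{equation}
and the same holds with $\n\ug_{H^{7/4}}$ in place of $[\ug]$. In particular the $H^k$ norms on $\Omega$ and on $\Omega_h$ are equivalent for $k=0,1,2$, uniformly for $h\in\G_M$.

Let $X_0$ be the space of $(\ug,p)\in\BS H^2(\Omega)\times H^1(\Omega)$ such that
\[\ug=0\text{ on }\Gamma_b,\quad u_1=0\text{ on }\Gamma_s,\quad u_2=0\text{ on }\Gamma_o\text{ and at }(0,1),\quad\DIV\ug=0\text{ on }\Gamma_i\cup\Gamma_o .\]
Then $\ug_{|\Gamma_i}\in\mathbf B$. Indeed $u_{2,z}=-u_{1,x}$ on $\Gamma_i$, and $u_{1,x}\in H^1(\Omega)$ vanishes on $\Gamma_b\cup\Gamma_s$, so its trace is in $H^{1/2}_{00}(\Gamma_i)$. The condition $H^{3/2}_{00}$ on the tangential inflow, which is not stated in \cite{Ca}, is therefore necessary for $\BS H^2$ solutions. If $(\ug,p)\in X_0$, and $\vg\in\BS H^1$ satisfies $\vg=0$ on $\Gamma_b$, $v_2=0$ on $\Gamma_o$ and $\vg=\zeta\e_2$ on $\Gamma_h$, then
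\begin{equation}\label{green}
\begin{aligned}
\int_{\Omega_h}(-\nu\Delta\ug+\nabla p)\cdot\vg={}&\int_{\Omega_h}(\nu\nabla\ug:\nabla\vg-p\DIV\vg)+\int_0^L\TT_h(\ug,p)\zeta\\
&+\int_{\Gamma_o}pv_1+\int_{\Gamma_i}(\nu\ug_x-p\e_1)\cdot\vg .
\end{aligned}
\end{equation}

For $J=\T$ or $\R$, let $\X(J)$ be the space of $U=(\ug,p,\eta)\in L^2(J;X_0\times(H^{7/2}\cap H^2_0))$ with $u_2=\eta_t$ on $\Gamma_s$ and
\[(\ug_t,\ \partial_t\ug_{|\Gamma_i},\ \eta_{tt},\ \Lambda\eta)\in L^2(J;\BS L^2\times\BS H^{-1/2}\times H^{-1/2}\times H^{1/2}).\]
Let $\Y(J)$ be the space of $F=(\fg,d,g,\om,\omega_2)\in L^2(J;\BS L^2\times H^1_{io}\times H^{1/2}(\Gamma_s)\times\mathbf B\times H^{1/2}(\Gamma_o))$ with $(d_t,\partial_t\om)\in L^2(J;(H^1_o)'\times\BS H^{-1/2})$. The squared norms of these Hilbert spaces are time integrals, whose integrands we denote by $|U|^2$ and $|F|^2$. We write $\X=\X(\T)$ and $\Y=\Y(\T)$. The strong solutions are exactly the solutions $U\in\X$ of \eqref{ref} with $\min h>0$.

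Finally let $Z=\mathcal C(\T;H^2_0)\cap\mathcal C^1(\T;L^2)$, and let $Z_M$ be the set of $h\in1+Z$ with $h(t)\in\G_M$ and $\n{h_t(t)}\le M$ for all $t$. On bounded sets of $\X$, $\ug$ is bounded in $\mathcal C(\BS H^1)\cap\mathcal C^{1/2}(\BS L^2)$ and $\eta$ in $\mathcal C(H^{5/2})\cap\mathcal C^{1/2}(H^{3/2})$. Since $\eta_t$ is a trace of $\ug$, the Ascoli and Aubin--Lions theorems show that the seminorm
\[\n U_\flat=\n\eta_Z+\n\ug_{\mathcal C(\T;L^4)}+\n\ug_{L^2(\T;H^{7/4})}\]
is compact on $\X$.

\section{Linear system}\label{linear}
In this section constants depend only on $M$ and on $L,T,\nu,\alpha,\beta,\gamma$.

\subsection{Stokes system in a deformed channel}
Stokes estimates which depend only on the $H^2$ norm of the boundary appear in \cite{GH,Br} for domains without corners. The reflection at the outlet used below comes from \cite{Ca0}. We rely on the theorem of Kellogg and Osborn \cite{KO}: in a convex polygon, with $r$ the distance to the vertices and $d$ of mean zero, the solution $\ug\in\BS H^1_0$ of $-\nu\Delta\ug+\nabla p=\fg$, $\DIV\ug=d$ satisfies
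\begin{equation}\label{KO}
\n\ug_{H^2}+\n{\nabla p}\le C(\n\fg+\n d_{H^1}+\n{d/r}).
\end{equation}

\begin{theorem}\label{stokes}
For $h\in\G_M$ the map
\[(\ug,p)\mapsto(\fg,d,\xi,\om,\omega_2)=(-\nu\Delta_h\ug+\nabla_hp,\ D_h\ug,\ u_{2|\Gamma_s},\ \ug_{|\Gamma_i},\ p_{|\Gamma_o})\]
is an isomorphism from $X_0$ onto $\BS L^2\times H^1_{io}\times H^{3/2}_0\times\mathbf B\times H^{1/2}$, with bounds uniform in $h$. If $\fg=0$ and $\omega_2=0$, then
\begin{equation}\label{L2}
\n\ug\le C(\n d_{-1}+\n\xi_{H^{-1/2}}+\n\om_{H^{-1/2}}).
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{prod} the map is bounded and depends continuously on $h\in H^2$.

\emph{Step 1: $h=1$.} Subtracting an $H^1$ extension of $\omega_2$ from $p$, we may take $\omega_2=0$. Reflect across $x=L$, with $u_1$ even and $u_2,p$ odd. This preserves $\BS H^2\times H^1$, because $u_{1,x}=u_2=p=0$ on $\Gamma_o$. We obtain a Dirichlet problem in $(0,2L)\times(0,1)$, whose flux condition holds by symmetry. The boundary data are $H^{3/2}$ on each side and vanish at the vertices, so they have an extension $\wg\in\BS H^2$ \cite[Section 1.5]{Gr}. Now $d$ vanishes on the vertical sides, $w_{1,x}$ vanishes on the horizontal sides, and $w_{2,z}$ has traces in $H^{1/2}_{00}$ on the vertical sides. Hardy's inequality thus bounds $\n{(d-\DIV\wg)/r}$, and \eqref{KO} applies to $\ug-\wg$. The solution with mean-zero pressure is unique, hence symmetric, and its restriction to $\Omega$ solves our problem.

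\emph{Step 2: general $h$.} By the method of continuity along $1+s(h-1)$, it suffices to prove an a priori estimate which is uniform on $\G_M$. By Step 1 we may assume that $\xi,\om,\omega_2$ vanish. Reflect $\Omega_h$ as before, and take a partition of unity subordinate to discs of radius at most $\eps$. Each disc is interior, or centred at a vertex, or centred on one side and disjoint from the others. In a boundary disc, after a rotation, the side is the graph of a function $\varphi$ with $|\varphi'|\le C\eps^{1/2}$ and $\n{\varphi''}\le C$. No rotation is needed at a vertex, where $h_x=0$.

Let $\zeta$ be the corresponding cut-off, and flatten the graph by $(x,y)\mapsto(x,y-\varphi(x))$. Then $(\zeta\ug,\zeta p)$ solves a Stokes system in a fixed rectangle, with divergence $\zeta\DIV\ug+\ug\cdot\nabla\zeta+\varphi'\partial_y(\zeta u_1)$. Near a vertex this function vanishes on the vertical side, so its $H^1$ norm controls the last term of \eqref{KO}. The error terms of highest order carry a factor $\varphi'$, and those containing $\varphi''$ are bounded by $C[\zeta\ug]$, as in \eqref{prod}. For small $\eps$ we absorb them and sum over the discs:
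\[\n\ug_{H^2}+\n p_{H^1}\le C(\n\fg+\n d_{H^1}+\n\ug_{H^1}+\n p).\]
If the last two terms could not be dropped, there would be $h_n\in\G_M$ and solutions of norm one whose data tend to zero. Along a subsequence, $h_n\to h\in\G_M$ in $\mathcal C^1$, and the solutions converge weakly to a nonzero solution of the homogeneous problem in $\Omega_h$. This contradicts \eqref{green} with $\vg=\ug$.

\emph{Step 3: proof of \eqref{L2}.} Let $(\vg,q)$ be the solution with data $(\ug,0,0,0,0)$. Formula \eqref{green} gives $\int_{\Omega_h}\nabla\ug:\nabla\vg=0$. Exchanging the two solutions in \eqref{green}, we get
\[\int_{\Omega_h}|\ug|^2=-\int_\Omega qd+\int_0^L\TT_h(\vg,q)\xi+\int_{\Gamma_i}(\nu\vg_x-q\e_1)\cdot\om .\]
We conclude with $\n\vg_{H^2}+\n q_{H^1}\le C\n\ug$.
\end{proof}

\subsection{Beam equation}
For $\tau\in\R$ set $\Lambda_\tau=-\tau^2+A-i\tau\gamma\partial_x^2$ and
\[\n\eta_\tau=\n\eta_{H^{7/2}}+|\tau|\n\eta_{H^{3/2}}+\tau^2\n\eta_{H^{-1/2}} .\]
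For a beam periodic in $x$, regularity of this order is obtained in \cite{BT1,BT2,Liu}. A clamped beam cannot be differentiated tangentially, so we isolate instead a narrow band of resonant modes. They produce the middle term on the right below, which the viscosity of the fluid will control.

\begin{lemma}\label{beam}
For all $\tau\in\R$ and $\eta\in H^4\cap H^2_0(\Gamma_s)$,
\[\n\eta_\tau\le C\big(\n{\Lambda_\tau\eta}_{H^{1/4}}+|\tau|^{3/2}\n\eta_{H^{1/2}}+\n\eta\big).\]
\end{lemma}
\begin{proof}
For bounded $\tau$ this is elliptic regularity, so let $|\tau|$ be large. Note that $\n\eta_\tau\le C(\n\eta_{H^4}+\tau^2\n\eta)$. If $\gamma>0$, the beam equation generates an analytic semigroup on $H^2_0\times L^2$ \cite{CT}. The result then follows from the resolvent estimate
\begin{equation}\label{CT}
\n\eta_{H^4}+\tau^2\n\eta\le C\n{\Lambda_\tau\eta}.
\end{equation}

Let $\gamma=0$. Let $(e_n)$ be the orthonormal eigenfunctions of $\partial_x^4$ with clamped conditions, with eigenvalues $k_n^4$. Their classical explicit form gives $k_n=(n+\frac12)\pi/L+o(1)$ and $\n{e_n^{(j)}}_{L^\infty}\le Ck_n^j$ for $j\le3$. For $f=\sum f_ne_n$, interpolation shows that $\n f^2_{H^s}\le C\sum k_n^{2s}|f_n|^2$ for $0\le s\le4$. The reverse inequality holds for $s=1/4$, and for $s=1$ if $f\in H^1_0$. Put $k=(\tau^2/\alpha)^{1/4}$, and let $\Pi$ be the orthogonal projection on the modes with $|k_n-k|\le k^{3/4}$. There are at most $Ck^{3/4}$ such modes. We claim that
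\begin{equation}\label{band}
\n{\Pi f}\le Ck^{-1/2}\n f_{H^{1/2}}\quad\text{for all }f\in H^{1/2}(\Gamma_s).
\end{equation}
Let $\n f_{H^{1/2}}=1$. Extend $f$ to $\R$ and truncate its Fourier transform at frequency $k$. This gives $\tilde f$ with $\n{f-\tilde f}\le Ck^{-1/2}$, $\n{\tilde f}_{H^1}\le Ck^{1/2}$ and $\n{\tilde f}_{L^\infty}\le C\n{\tilde f}_{H^{5/8}}\le Ck^{1/8}$. Let $\ell$ be the affine function such that $\tilde f-\ell\in H^1_0$. Then $\n{\Pi(\tilde f-\ell)}\le Ck^{-1}k^{1/2}$. Moreover
\[\Big|\int_0^L\ell e_n\Big|=k_n^{-4}\Big|\big[\ell e_n'''-\ell'e_n''\big]_0^L\Big|\le Ck^{1/8}k_n^{-1},\]
so that $\n{\Pi\ell}\le Ck^{3/8}k^{1/8}k^{-1}$. This proves \eqref{band}.

By duality, \eqref{band} gives $\n{\Pi\eta}_{H^{-1/2}}\le Ck^{-1/2}\n{\Pi\eta}$. Hence
\[\n{\Pi\eta}_\tau\le Ck^{7/2}\n{\Pi\eta}\le Ck^3\n\eta_{H^{1/2}}\le C|\tau|^{3/2}\n\eta_{H^{1/2}} .\]
Outside the band we have $(k_n+k)^4\le Ck_n^{1/4}|k_n^4-k^4|$, and $\alpha(k_n^4-k^4)\eta_n$ is the $n$th coefficient of $\Lambda_\tau\eta+\beta\eta_{xx}$. Therefore
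\[\n{\eta-\Pi\eta}_{H^4}+\tau^2\n{\eta-\Pi\eta}\le C(\n{\Lambda_\tau\eta}_{H^{1/4}}+\n\eta_{H^{9/4}}).\]
We add the two estimates and interpolate $H^{9/4}$ between $L^2$ and $H^{7/2}$.
\end{proof}

\subsection{Resolvent estimate for the coupled system}
Fix $h\in\G_M$ and $\tau\in\R$. We look for $(\ug,p,\eta)\in X_0\times(H^4\cap H^2_0)$ such that, with $\xi=i\tau\eta$,
\begin{equation}\label{res}
\begin{aligned}
&i\tau\ug-\nu\Delta_h\ug+\nabla_hp=\fg,\quad D_h\ug=d,\quad\Lambda_\tau\eta-\TT_h(\ug,p)=g,\\
&u_2=\xi\text{ on }\Gamma_s,\quad\ug=\om\text{ on }\Gamma_i,\quad p=\omega_2\text{ on }\Gamma_o .
\end{aligned}
\end{equation}

\begin{theorem}\label{resolvent}
For data in $\BS L^2\times H^1_{io}\times H^{1/2}\times\mathbf B\times H^{1/2}$, system \eqref{res} has a unique solution. It satisfies $X\le CY$ with $C$ independent of $\tau$, where
\begin{align*}
X&=\n\ug_{H^2}+|\tau|\n\ug+\n p_{H^1}+\n\eta_\tau,\\
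Y&=\n\fg+\n d_{H^1}+\n g_{H^{1/2}}+\n\om_{\mathbf B}+\n{\omega_2}_{H^{1/2}}+|\tau|(\n d_{-1}+\n\om_{H^{-1/2}}).
\end{align*}
\end{theorem}
\begin{proof}
Subtract the Stokes solution with data $(0,d,0,\om,0)$, and subtract an extension of $\omega_2$ from $p$. By Theorem \ref{stokes} this reduces the problem to $d=0$, $\om=0$, $\omega_2=0$. Testing with $(\bar\ug,\bar\xi)$ and taking real parts then gives
\begin{equation}\label{diss}
\nu\int_{\Omega_h}|\nabla\ug|^2+\gamma\n{\xi_x}^2=\operatorname{Re}\Big(\int_{\Omega_h}\fg\cdot\bar\ug+\int_0^Lg\bar\xi\Big).
\end{equation}
If $\fg=0$ and $g=0$, then $\ug=0$, so $p=0$, $\xi=0$ and $A\eta=0$. This proves uniqueness. For $g\in L^2$, system \eqref{res} is a compact perturbation of the triangular system formed by $A\eta=g$ and the steady Stokes problem. Existence follows from the Fredholm alternative.

Let $\wg$ be the Stokes velocity with data $(0,0,\xi,0,0)$. By \eqref{L2}, $|\tau|\n\wg\le C\n\eta_\tau$. The difference $\ug-\wg$ solves the fluid equations with zero boundary data and source $\fg-i\tau\wg$. Testing them with $\overline{\ug-\wg}$ gives $|\tau|\n{\ug-\wg}\le C\n{\fg-i\tau\wg}$. With Theorem \ref{stokes} we obtain $X\le C(Y+\n\eta_\tau)$. Next, \eqref{diss} yields
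\[|\tau|^3\n\eta_{H^{1/2}}^2\le C|\tau|\n\ug_{H^1}^2\le CY(|\tau|\n\ug+|\tau|\n\xi_{H^{-1/2}})\le CXY .\]
Also $\n{\TT_h(\ug,p)}_{H^{1/4}}\le C(\n\ug_{H^{7/4}}+\n p_{H^{3/4}})$. Lemma \ref{beam} and interpolation now give
\begin{equation}\label{lot}
X\le C(Y+\n\ug+\n p+\n\eta).
\end{equation}

Suppose that the estimate $X\le CY$ fails. Then there are $h_n\in\G_M$, $\tau_n$ and solutions with $X_n=1$ and $Y_n\to0$. By \eqref{diss}, $\ug_n\to0$ in $\BS H^1$, hence in $\BS H^{7/4}$, and $\xi_n\to0$ in $L^2$. Along a subsequence, $h_n\to h$ in $\mathcal C^1$ and
\[(i\tau_n\ug_n,\ p_n,\ \eta_n,\ i\tau_n\xi_n)\rightharpoonup(\vg,p,\eta,\zeta)\quad\text{in }\BS L^2\times H^1_o\times H^{7/2}\times H^{-1/2}.\]
By \eqref{lot}, $(p,\eta)\ne(0,0)$. The momentum, beam and divergence equations pass to the limit and give
\[\vg=-\nabla_hp,\qquad\zeta+A\eta=p_{|\Gamma_s},\qquad\int_{\Omega_h}\vg\cdot\nabla q=\langle\zeta,q_{|\Gamma_s}\rangle\quad\text{for all }q\in H^1_o .\]
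If $\tau_n$ has a bounded subsequence, then $\vg=0$ and $\zeta=0$, so $p=0$ and $\eta=0$. If $|\tau_n|\to\infty$, then $\eta=0$, and $q=\bar p$ gives $\int_{\Omega_h}|\nabla p|^2+\int_{\Gamma_s}|p|^2=0$. Both cases are contradictory.
\end{proof}

\subsection{Time-periodic solutions in a moving domain}
Let $(\ug,p)\in X_0$, $k\in H^2_0(\Gamma_s)$ and $q\in H^1(\Omega)$. Integrating by parts in two ways, we find
\[\int_\Omega q\,Q_k\ug=-\int_\Omega u_1(kq_x-zk_xq_z)=\int_\Omega zk\,(u_{1,z}q_x-u_{1,x}q_z).\]
When $k$ and $\ug$ depend on time, we use the first form for the term containing $\ug_t$ and the second for the term containing $k_t$. By \eqref{prod},
\[\n{\partial_tQ_k\ug}_{-1}\le C(\n k_{\mathcal C^1}\n{\ug_t}+\n{k_t}[\ug]).\]
Green's formula also gives $\n{\partial_t\DIV\ug}_{-1}\le C|U|$. So $\LL(h)$ is bounded from $\X(J)$ to $\Y(J)$ for $h\in Z_M$. Using \eqref{prod} for the terms containing $h_{xx}$ or $h_t$, we get for $h,h'\in Z_M$, at almost every time,
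\begin{equation}\label{diff}
|(\LL(h)-\LL(h'))U|\le C\n{h-h'}_{\mathcal C^1}|U|+C(\n{h-h'}_{H^2}+\n{h_t-h'_t})[\ug].
\end{equation}
If $\LL(h)U=0$ on a time interval, then \eqref{green} gives there
\begin{equation}\label{linen}
\frac12\frac d{dt}\Big(\int_\Omega h|\ug|^2+\n{\eta_t}^2+a(\eta,\eta)\Big)+\nu\int_{\Omega_h}|\nabla\ug|^2+\gamma\n{\eta_{tx}}^2=0 .
\end{equation}
Here and below, the products of $\Lambda\eta$ with $\eta_t$ and $\eta$ are computed by mollifying $\eta$ in time.

\begin{lemma}\label{frozen}
Let $h_0\in\G_M$ be independent of time. Then $\LL(h_0):\X(J)\to\Y(J)$ is an isomorphism for $J=\T$ and $J=\R$. Moreover, for all $V\in\X(\R)$ and $t\in\R$,
\[\int_{-\infty}^t|V|^2\le C\int_{-\infty}^t|\LL(h_0)V|^2 .\]
\end{lemma}
\begin{proof}
The first assertion, with uniform bounds, follows from Theorem \ref{resolvent} and Plancherel's theorem. Let $F\in\Y(\R)$ be equal to $\LL(h_0)V$ on $(-\infty,t)$ and even about $t$, and let $V'=\LL(h_0)^{-1}F$. By \eqref{linen} the energy of $V-V'$ is nonincreasing on $(-\infty,t)$. It is also integrable, so it vanishes. Thus $V=V'$ on $(-\infty,t)$, and the estimate follows.
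\end{proof}

The term $G$ in the next theorem will be the nonlinearity. It does not have to be small.

\begin{theorem}\label{lin}
For $h\in Z_M$, $\LL(h):\X\to\Y$ is an isomorphism. Suppose that $U\in\X$ and $\LL(h)U=F+G$, where the second and fourth components of $G$ vanish and $|G|\le b(t)[\ug]$ with $\n b_{L^4(\T)}\le M$. Then
\begin{equation}\label{apr}
\n U_\X\le C\big(\n F_\Y+\n\ug_{L^2(\T;H^1)}+\n\eta_{\mathcal C(\T;H^2)}\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $\Theta$ be the sum of $\n\eta_{L^2(\T;H^{5/2})}$ and the three norms on the right of \eqref{apr}. Fix $t_0$, and a cut-off $0\le\chi(t)\le1$ supported in $|t-t_0|<\eps$ and equal to $1$ for $|t-t_0|<\eps/2$. Define
\[V=(\vg,\chi p,\chi\eta),\qquad\vg=\chi\ug+\chi'z\eta\,\e_2 .\]
The last term preserves the kinematic condition, so $V\in\X(\R)$. We have $\n{\vg-\chi\ug}_{H^2}\le C_\eps\Theta$ at all times, and
\[D_h\vg=\chi D_h\ug+\chi'\eta,\qquad\Lambda(\chi\eta)=\chi\Lambda\eta+2\chi'\eta_t+\chi''\eta-\gamma\chi'\eta_{xx}.\]
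Since $\n{\eta_t}_{H^{1/2}}\le C\n\ug_{H^1}$, it follows that $\LL(h)V=\chi G+F'$ with $\n{F'}_{\Y(\R)}\le C_\eps\Theta$.

Put $h_0=h(t_0)$. Interpolation between $L^2$ and $H^2$ gives $\n{h-h_0}_{\mathcal C^1}\le C\eps^{1/4}$ on the support of $\chi$. By \eqref{diff} and Young's inequality, we have there
\[|\LL(h_0)V|^2\le C\eps^{1/2}|V|^2+C_\eps(1+b^4)(\n\vg_{H^1}^2+\Theta^2)+C|F'|^2 .\]
Let $m(t)=\int_{-\infty}^t|V|^2$, so that $\n{\vg(t)}^2_{H^1}\le Cm(t)$. We fix $\eps$ small and apply Lemma \ref{frozen}:
\[m(t)\le C\Theta^2+C\int_{t_0-\eps}^t(1+b^4)\,m\qquad\text{for }|t-t_0|\le\eps .\]
Gronwall's lemma gives $m\le C\Theta^2$. As $V=U$ for $|t-t_0|<\eps/2$, finitely many choices of $t_0$ yield $\n U_\X\le C\Theta$. Interpolating $H^{5/2}$ between $H^2$ and $H^{7/2}$, we obtain \eqref{apr}.

By \eqref{linen} and periodicity, $\LL(h)$ is injective. By \eqref{apr} with $G=0$, whose last two terms are compact, its range is closed. The index of these semi-Fredholm operators is constant along the path $1+s(h-1)$, by \eqref{diff}. It is zero at $s=0$ by Lemma \ref{frozen}. Hence $\LL(h)$ is onto.
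\end{proof}

\section{Nonlinear system}\label{nonlinear}
\subsection{Energy estimates}
In this subsection we use the physical variables, and norms of fluid quantities are taken on $\Omega_h$. Constants depend only on $L,T,\nu$ and on bounds $\kappa$ for $\mu(\eta)$ and $R$ for $\n\omega_\D$. Let $\BS V_h$ be the space of divergence-free $\vg\in\BS H^1(\Omega_h)$ with $\vg=0$ on $\Gamma_i\cup\Gamma_b$, $v_2=0$ on $\Gamma_o$ and $v_1=0$ on $\Gamma_h$.

Integration along vertical lines bounds $\n{v_{2|\Gamma_h}}^2$ by $\max h\,\n{\nabla\vg}^2$, and $\n\vg^2$ by $(\max h)^2\n{\nabla\vg}^2$. This is not enough for large data. Incompressibility saves one power of $\max h$ in both bounds.

\begin{lemma}\label{trace}
Let $h>0$ with $h-1\in H^2_0(\Gamma_s)$. For $\vg\in\BS V_h$ and $\xi(x)=v_2(x,h(x))$,
\[\n{v_1}\le L\n{\nabla\vg},\quad\n{v_1}^2_{L^2(\Gamma_o)}\le L\n{\nabla\vg}^2,\quad\n\xi^2\le L\n{\nabla\vg}^2,\quad\n{v_2}^2\le L\max h\,\n{\nabla\vg}^2 .\]
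\end{lemma}
\begin{proof}
The function $v_1$ vanishes at the left end of every maximal horizontal segment of $\Omega_h$. This gives the first two bounds, with $v_{1,x}$ in place of $\nabla\vg$. Since $\DIV\vg=0$,
\[\DIV(2v_1v_2,\,v_2^2)=2v_1v_{2,x}.\]
Integrating over $\Omega_h\cap\{y<y_0\}$, we obtain
\[\int_{\{h\le y_0\}}\xi^2dx+\int_{\{h>y_0\}}v_2(x,y_0)^2dx\le2L\n{v_{1,x}}\n{v_{2,x}}\le L\n{\nabla\vg}^2 .\]
Taking $y_0>\max h$ gives the third bound. Integrating in $y_0$ gives the fourth.
\end{proof}

We lift the inflow by Hopf's method \cite{Ho}, with a support which is cusped at the top of the inlet. We write $\nabla^\perp=(\partial_y,-\partial_x)$.

\begin{lemma}\label{hopf}
Let $\n\omega_\D\le R$, and let $\eta\in Z$ satisfy $h=1+\eta>0$ and $\mu(\eta)\le\kappa$. There is a divergence-free $\wg\in L^2(\T;\BS H^1)\cap H^1(\T;\BS L^2)$ on $(0,L)\times(0,\infty)$ which vanishes on $\Gamma_b$ and for $y\ge\min(1,h)$, with $\wg=\om$ on $\Gamma_i$ and $w_2=0$ on $\Gamma_o$, and which satisfies, for all $\vg\in\BS V_{h(t)}$,
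\[\n\wg_{H^1}\le c(t),\qquad\Big|\int_{\Omega_h}\wg_t\cdot\vg\Big|\le c(t)\n{\nabla\vg},\qquad\big\lVert|\wg||\vg|\big\rVert\le\frac\nu4\n{\nabla\vg}.\]
Here $\n c_{L^2(\T)}+\sup_t\n\wg\le C\n\omega_\D$.
\end{lemma}
\begin{proof}
Write the Stokes velocity in $\Omega$ with data $(0,0,0,\om(t),0)$ as $\nabla^\perp\psi$, with $\psi=0$ on $\Gamma_s$. Then $\nabla\psi=0$ on $\Gamma_s$ as well. By Theorem \ref{stokes}, the norm of $\psi$ in $L^2(\T;H^3(\Omega))\cap H^1(\T;H^1(\Omega))\subset\mathcal C(\T;H^2(\Omega))$ is at most $C\n\omega_\D$.

Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\eps,\infty)$, with $|\theta'(r)|\le\eps/r$. Choose $\lambda\in(0,1]$ with $\lambda\sup|\eta_x|\le1$. For $0<y<1$ put $s=1-y$ and
\[g=s^{3/2}+\lambda s,\qquad\rho=1-(1-\theta(x/g))(1-\theta(y)),\qquad\wg=\nabla^\perp(\rho\psi),\]
and set $\wg=0$ for $y\ge1$. The support of $\rho$ lies in $\mathcal O=\{x\le\eps g\}\cup\{y\le\eps\}$. If $x\le\eps g$, then $x\le2\eps s^{3/2}$ or $x\le2\eps\lambda s$, so $-\eta(x)\le\max(\kappa(2\eps)^{2/3},2\eps)s$. Thus, for $\eps$ small in terms of $\kappa$ and $L$, the set $\mathcal O$ lies below the beam and $\rho=\theta(y)$ near $\Gamma_o$. The boundary conditions follow. Since $|\nabla\rho|\le C_\eps/(\lambda s)$, Hardy's inequality gives $\wg\in H^1(\T;\BS L^2)$. This is the only role of $\lambda$, and the bounds below do not depend on it.

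For $j=1,2$ we have $|\nabla^j\theta(x/g)|\le C_\eps g^{-j}\mathbf 1_{x\le\eps g}$. The embedding $H^2\subset\mathcal C^{4/5}$ gives
\[|\psi|+s|\nabla\psi|\le Cs^{9/5}\n\psi_{H^3},\qquad|\psi|\le Cs^{4/5}\n\psi_{H^2}.\]
The integrals $\int_0^1s^{18/5}g^{-3}ds$ and $\int_0^1s^{8/5}g^{-1}ds$ are bounded, because $g\ge s^{3/2}$. Hence $\n\wg_{H^1}\le C_\eps\n\psi_{H^3}$ and $\n\wg\le C_\eps\n\psi_{H^2}$. An integration by parts gives $|\int\wg_t\cdot\vg|=|\int\rho\psi_t\curl\vg|\le C\n{\psi_t}\n{\nabla\vg}$.

Finally, $|\nabla\rho|\le C\eps x^{-1}\mathbf 1_{x\le\eps g}+\eps y^{-1}\mathbf 1_{y\le\eps}$. We use the Hardy and Cauchy--Schwarz inequalities for $\vg$, and the trace inequality for $\nabla\psi$, on the horizontal segments issued from $\Gamma_i$ and the vertical segments issued from $\Gamma_b$. They give
\[\big\lVert|\wg||\vg|\big\rVert\le\n\psi_{L^\infty}\big\lVert|\nabla\rho||\vg|\big\rVert+\big\lVert|\nabla\psi||\vg|\big\rVert_{L^2(\mathcal O)}\le C\eps^{1/2}\n\psi_{H^2}\n{\nabla\vg}.\]
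It remains to fix $\eps$ small in terms of $R$ as well.
\end{proof}

In the next proof the elastic energy is recovered by testing with a solenoidal extension of the displacement, as in \cite{MS1}. The extension is of the type used in \cite{CDEG}.

\begin{theorem}\label{energy}
Let $\n\omega_\D\le R$ and $P\in\R$. Let $(\ug,p,\eta)$ be a strong solution with data $(\om,\omega_2+P)$ and $\mu(\eta)\le\kappa$. Put $\tilde\eta=\eta-P\phi$, $S=\sup|\tilde\eta_x|$ and $\bar h=\sup h$. Then
\begin{gather}
\int_0^T\n{\nabla\ug}^2\le C\n\omega_\D^2,\label{en1}\\
\sqrt{\alpha(\alpha+\beta)}\,S^2+\sup_t\big(\n\ug^2+\n{\eta_t}^2+a(\tilde\eta,\tilde\eta)\big)\le C\n\omega_\D(\bar h+S\bar h^{1/2}).\label{en2}
\end{gather}
The constant $C$ does not depend on $P,\alpha,\beta,\gamma$.
\end{theorem}
\begin{proof}
Replace $p$ by $p-P$. The outlet datum becomes $\omega_2$ and the beam equation becomes $\Lambda\tilde\eta=\TT_h(\ug,p)$. Let $\vg=\ug-\wg\in\BS V_h$, with $\wg$ from Lemma \ref{hopf}, and let $E=\frac12(\n\vg^2+\n{\eta_t}^2+a(\tilde\eta,\tilde\eta))$. Write $(\ug\cdot\nabla)\ug=\frac12\nabla|\ug|^2+(\curl\ug)\ug^\perp$ with $\ug^\perp=(-u_2,u_1)$, and test with $\vg$. The boundary term $\frac12\int\eta_t^3$ cancels with the one from the transport formula, and $\ug^\perp\cdot\vg=\wg^\perp\cdot\vg$. We get
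\[E'+\nu\n{\nabla\vg}^2+\gamma\n{\eta_{tx}}^2=-\int_{\Omega_h}\big(\wg_t\cdot\vg+\nu\nabla\wg:\nabla\vg+(\curl\ug)\wg^\perp\cdot\vg\big)-\int_{\Gamma_o}\omega_2v_1 .\]
By Lemmas \ref{trace} and \ref{hopf}, $E'+\frac\nu4\n{\nabla\vg}^2\le C(c^2+\n{\omega_2}^2)$. Put $e=\n{\nabla\vg}+c$. Periodicity gives
\begin{equation}\label{osc}
\int_0^Te^2\le C\n\omega_\D^2,\qquad\sup_tE\le\frac1T\int_0^TE+C\n\omega_\D^2 .
\end{equation}
This proves \eqref{en1}. Lemma \ref{trace} and the Poincar\'e inequality in the strip $\{y<1/\kappa\}$ yield
\begin{equation}\label{poinc}
\n{u_1}+\n{u_1}_{L^2(\Gamma_o)}+\n{\eta_t}+\n\ug_{L^2(y<1/\kappa)}\le Ce,\qquad\n\ug+\n\vg\le C\bar h^{1/2}e .
\end{equation}

Let $\rho_0(y)$ be smooth, equal to $0$ near $0$ and to $1$ for $y\ge1/\kappa$. Set
\[\BS\Phi=\Big(-\rho_0'(y)\int_0^x\tilde\eta,\ \rho_0(y)\tilde\eta\Big)\in\BS V_h .\]
Testing with $\BS\Phi$ and integrating over a period, we find
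\[\int_0^Ta(\tilde\eta,\tilde\eta)=\int_0^T\Big[\n{\eta_t}^2+\int_{\Omega_h}\big(\ug\cdot\BS\Phi_t+(\ug\otimes\ug-\nu\nabla\ug):\nabla\BS\Phi\big)-\int_{\Gamma_o}\big(\omega_2+\tfrac12u_1^2\big)\Phi_1\Big].\]
We have $|\BS\Phi|+|\nabla\BS\Phi|\le CS$ and $\n{\BS\Phi_t}\le C\bar h^{1/2}\n{\eta_t}$. For $y\ge1/\kappa$, the product $\ug\otimes\ug:\nabla\BS\Phi$ reduces to $u_1u_2\tilde\eta_x$. By \eqref{poinc},
\[\int_0^TE\le C\int_0^T\big(\bar he^2+S\bar h^{1/2}(e^2+e)+S\n{\omega_2}\big)\le C\n\omega_\D(\bar h+S\bar h^{1/2}).\]
Together with \eqref{osc}, this bounds the supremum in \eqref{en2}. The bound on $S$ follows from
\[\n{\tilde\eta_x}_{L^\infty}^2\le2\n{\tilde\eta_x}\n{\tilde\eta_{xx}}\le C\,a(\tilde\eta,\tilde\eta)/\sqrt{\alpha(\alpha+\beta)}.\qedhere\]
\end{proof}

If $\om=0$ we take $\wg=0$, and only the bound $h\ge1/\kappa$ is used. This justifies the remark made after Theorem \ref{uniq}.

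\subsection{Existence}
We return to the reference domain, and constants may again depend on $\alpha,\beta,\gamma$. By \eqref{prod} and \eqref{diff}, if $U,U'$ lie in a bounded set of $\X$ and $h,h'\ge1/\kappa$, then
\begin{equation}\label{lip}
\begin{aligned}
\n{\LL(h)-\LL(h')}_{\mathcal L(\X,\Y)}&\le C\n{U-U'}_\flat,\\
\n{N(U)-N(U')}_\Y&\le C(\n U_\X+\n{U'}_\X)\n{U-U'}_\flat .
\end{aligned}
\end{equation}
For the outlet term we have used $\n{\ug\cdot\vg}_{H^1}\le C(\n\ug_{L^4}\n\vg_{W^{1,4}}+\n\vg_{L^4}\n\ug_{W^{1,4}})$.

\begin{lemma}\label{bound}
If $\n\omega_\D\le R$, every strong solution with $\mu(\eta)\le\kappa$ satisfies $\n U_\X\le C(\kappa,R)\n\omega_\D^{1/2}$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{energy} with $P=0$. Since $\bar h\le1+LS$,
\begin{equation}\label{slope}
\sqrt{\alpha(\alpha+\beta)}\,S^2\le C_1\n\omega_\D(1+S)^{3/2},\qquad C_1=C_1(L,T,\nu,\kappa,R).
\end{equation}
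So $S$ and $\bar h$ are bounded, and \eqref{en1}--\eqref{en2} give
\[\n\eta_Z^2+\n\ug^2_{L^\infty(\T;L^2)}+\n\ug^2_{L^2(\T;H^1)}\le C\n\omega_\D .\]
Thus $h\in Z_M$ with $M=M(\kappa,R)$, and $\ug$ is bounded in $L^4(\T;\BS L^4)$ by Ladyzhenskaya's inequality. By \eqref{prod}, $|N(U)|\le C(1+\n\ug_{L^4})[\ug]$. We conclude by Theorem \ref{lin} with $G=N(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Lemma \ref{bound} there is $C_*$ such that $\n U_\X<C_*$ for all strong solutions with data on the path and $\mu(\eta)\le\kappa$. Consider the bounded open set
\[\mathcal U=\{U\in\X\mid\n U_\X<C_*,\ \min h>0,\ \mu(\eta)<\kappa\},\]
which contains $0$. By Theorem \ref{lin} we can define on $[0,1]\times\overline{\mathcal U}$
\[\mathcal K(s,U)=\LL(1+\eta)^{-1}\big(N(U)+(0,0,0,\omega^s)\big).\]
This map is continuous by \eqref{lip}. It is also compact. Indeed, every sequence in $\overline{\mathcal U}$ has a subsequence which is Cauchy for $\n\cdot_\flat$. Along it $N(U_n)$ converges, and $\LL(h_n)$ converges in norm to an operator $\LL(h)$ with $h$ in some $Z_M$, which is invertible.

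The fixed points of $\mathcal K(s,\cdot)$ are the strong solutions with data $\omega^s$ in $\overline{\mathcal U}$. If none of them has $\mu(\eta)=\kappa$, then none lies on $\partial\mathcal U$, and the Leray--Schauder degree of $I-\mathcal K(s,\cdot)$ in $\mathcal U$ does not depend on $s$. For $s=0$ the only fixed point is $0$, by Lemma \ref{bound}, and $\n{\mathcal K(0,U)}_\X\le C\n U_\X^2$ near $0$. The degree is therefore $1$, and $\mathcal K(1,\cdot)$ has a fixed point in $\mathcal U$.
\end{proof}

We shall need the lower bound
\begin{equation}\label{phi}
\phi\ge c_0\delta^2,\qquad\delta(x)=\min(x,L-x),\quad c_0>0 .
\end{equation}
To prove it, note that $\phi$ is symmetric about $L/2$. So $f=\phi'$ solves $-\alpha f''+\beta f=L/2-x$ on $(0,L/2)$ and vanishes at both ends. The maximum principle gives $f>0$ inside and $f'(0)>0$.

\begin{proof}[Proof of Theorem \ref{main}]
For the data $(0,P)$, Theorem \ref{energy} with $\omega=0$ and $\kappa=\mu(\eta)$ shows that any strong solution has $\ug=0$ and $\eta=P\phi$. If $P\le-1/\max\phi$, this contradicts $h>0$. The last assertion follows.

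(i) Apply Theorem \ref{cont} with $\omega^s=s\omega$ and $\kappa=2$. Let $S_0=\frac13\min(1,1/L)$ and $K=C_1(1+S_0)^{3/2}S_0^{-2}$. The function $S^2(1+S)^{-3/2}$ is increasing. So \eqref{slope} shows that a solution on the path with $\mu(\eta)\le2$ has $S\le S_0$, and then $\mu(\eta)\le3/2$. The value $2$ is thus never attained.

(ii) Let $P\ge1$ and $\kappa=2$. Take the path formed by $(0,sP)$ and then by $(s\om,P+s\omega_2)$, with $0\le s\le1$. On the first part $\eta=sP\phi$, so $\mu(\eta)=1$. On the second part consider a solution with $\mu(\eta)\le2$. The constants below do not depend on $P$ or $\gamma$. Since $\bar h\le C(P+S)$, estimate \eqref{en2} gives $S^2\le C(P+S+SP^{1/2}+S^{3/2})$. Hence $S\le CP^{1/2}$, and \eqref{en2} now gives $\n{\tilde\eta_{xx}}\le CP^{1/2}$. By the clamped conditions and \eqref{phi},
\[-\eta=-\tilde\eta-P\phi\le CP^{1/2}\delta^{3/2}-c_0P\delta^2 .\]
The right-hand side is positive only where $\delta\le C/P$. Therefore $-\eta\le CP^{-1/3}\delta^{2/3}$ everywhere, and $\mu(\eta)<2$ for $P$ large. Theorem \ref{cont} applies.
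\end{proof}

\subsection{Uniqueness and regularity}
\begin{proof}[Proof of Theorem \ref{uniq}(i)]
Existence follows from Theorem \ref{main}(i). Let $U,U'$ be two solutions with $\mu\le\kappa$, and let $\n\omega_\D\le1$. Then
\[\LL(1)(U-U')=(\LL(1)-\LL(h))(U-U')+(\LL(h')-\LL(h))U'+N(U)-N(U').\]
Lemma \ref{frozen}, \eqref{lip} and Lemma \ref{bound} give $\n{U-U'}_\X\le C(\kappa)\n\omega_\D^{1/2}\n{U-U'}_\X$. So $U=U'$ for small data.
\end{proof}

\begin{theorem}\label{reg}
Let $U$ be a strong solution and $0<\theta\le1$. If $\n{\omega(\cdot+s)-\omega}_\D=O(|s|^\theta)$, then $\n{U(\cdot+s)-U}_\X=O(|s|^\theta)$. If this holds with $\theta>1/4$, or if $\gamma>0$, then $\eta\in L^2(\T;H^4)\cap H^2(\T;L^2)$.
\end{theorem}
\begin{proof}
Let $U'=U(\cdot+s)$. Subtracting the two equations and using Theorem \ref{lin} and \eqref{lip}, we get $\n{U'-U}_\X\le C(|s|^\theta+\n{U'-U}_\flat)$. Since $\n\cdot_\flat$ is compact, Ehrling's lemma gives
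\[\n{U'-U}_\flat\le\eps\n{U'-U}_\X+C_\eps\big(\n{\ug'-\ug}_{L^2(\T;L^2)}+\n{\eta'-\eta}_{L^2(\T;L^2)}\big).\]
The last bracket is $O(|s|)$, which proves the first assertion. If $\theta>1/4$, it follows that $U$ has a further quarter of a time derivative in $\X$. The Fourier coefficients of $\eta$ satisfy
\[\tau^2\n{\hat\eta}\le C\tau^2\n{\hat\eta}_{H^{-1/2}}^{3/4}\n{\hat\eta}_{H^{3/2}}^{1/4}\le C|\tau|^{1/4}\n{\hat\eta}_\tau,\]
so $\eta_{tt}\in L^2(\T;L^2)$. For $\gamma=0$ the beam equation then gives $\eta\in L^2(\T;H^4)$. For $\gamma>0$ both properties follow from \eqref{CT}.
\end{proof}

\section{A nearly collapsed solution}\label{second}
We now prove Theorem \ref{uniq}(ii). A small flux through a narrow neck creates a pressure drop of order one, and this drop can hold the beam close to the bottom. We obtain such a state from Schauder's theorem. The unknowns are the shape of the beam, the pressure drop and the width of the neck. For $0<r\le L$ let $\phi_r=A^{-1}\mathbf 1_{(0,r)}$.

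\begin{lemma}\label{convex}
There exist $r_0\in(0,L)$, $\eps_*>0$, $0<P_-<P_+$ and a nonempty bounded closed convex set $\mathcal S\subset H^2_0(\Gamma_s)$ with the following properties.
\begin{enumerate}
\item[(i)] Every $\varphi\in\mathcal S$ satisfies $\max\varphi\ge1/L$, and $\varphi\le\frac12\max\varphi$ on $[0,r_0]$.
\item[(ii)] Let $m$ be a probability measure on $[r_0,L]$, and let $\zeta\in H^2_0$ satisfy $\n{\zeta-\int\phi_r\,dm(r)}_{H^2}\le\eps_*$. Then $\int\zeta>0$, $\zeta/\int\zeta\in\mathcal S$ and $2P_-\le1/\max\zeta\le P_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{phi}, $\int_0^L\phi_r=\int_0^r\phi\ge cr^3$. For $g\in H^{-1}$ we have $A^{-1}g\in H^3\cap H^2_0$, so $|A^{-1}g(x)|\le Cx^2\n g_{H^{-1}}$. Hence $|\langle g,\phi_r\rangle|=|\int_0^rA^{-1}g|\le Cr^3\n g_{H^{-1}}$. It follows that $\n{\phi_r'}\le K_0\int\phi_r$, with $K_0$ independent of $r$. Set $r_0=\min(L/2,(4LK_0)^{-2})$ and
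\[\mathcal S=\Big\{\varphi\in H^2_0\ \Big|\ \int\varphi=1,\ \n{\varphi'}\le2K_0,\ \n\varphi_{H^2}\le K_1\Big\}.\]
Property (i) holds for any $K_1$, since $\varphi(x)\le2K_0x^{1/2}$. The averages $\zeta=\int\phi_r\,dm$ are bounded in $H^2$, and they satisfy $\int\zeta\ge cr_0^3$ and $\n{\zeta'}\le K_0\int\zeta$. So (ii) holds for $\eps_*$ and $P_-$ small and $K_1$ and $P_+$ large.
\end{proof}

To $(\varphi,P,\eps)\in\mathcal S\times[P_-,P_+]\times(0,\frac12]$ we associate
\[h=1-(1-\eps)\frac\varphi{\max\varphi},\qquad\RR=\int_0^Lh^{-3},\qquad q=\frac P{12\nu\RR}.\]
Constants below do not depend on $(\varphi,P,\eps)$. The function $h$ is bounded in $H^2$, its minimum is $\eps$, and $h\ge\frac12$ on $[0,r_0]$. Since $h$ is uniformly Lipschitz,
\begin{equation}\label{flux}
c\eps^{-2}\le\RR\le L\eps^{-3},\qquad c_1\eps^3\le q\le c_2\eps^2 .
\end{equation}
Consider the steady problem
\begin{equation}\label{steady}
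\begin{aligned}
&(\ug\cdot\nabla)\ug-\nu\Delta\ug+\nabla p=0,\quad\DIV\ug=0\ \text{ in }\Omega_h,\qquad\ug=0\ \text{ on }\Gamma_b\cup\Gamma_h,\\
&\ug=-6q\,y(1-y)\e_1\ \text{ on }\Gamma_i,\qquad u_2=p+\tfrac12|\ug|^2=0\ \text{ on }\Gamma_o .
\end{aligned}
\end{equation}
We compute its force on the beam with the lubrication test fields of \cite{GH}.

\begin{lemma}\label{lub}
There is $\eps_0>0$ such that, for $\eps\le\eps_0$, problem \eqref{steady} has a solution $(\ug,p)\in X_0$ for which $\zeta=-P^{-1}A^{-1}\TT_h(\ug,p)$ satisfies
\[\Big\lVert\zeta-\frac1\RR\int_0^L\phi_r\,h(r)^{-3}dr\Big\rVert_{H^2}\le C\eps^{1/4}.\]
For every $\eps_1\in(0,\eps_0)$, the map $(\varphi,P,\eps)\mapsto\zeta\in H^2_0$ is continuous and compact on $\mathcal S\times[P_-,P_+]\times[\eps_1,\eps_0]$.
\end{lemma}
\begin{proof}
We work in $\Omega_h$. Let $\chi(z)=3z^2-2z^3$. For $\Psi\in\mathcal C^2([0,L])$ with $\n\Psi_{\mathcal C^2}\le1$, put $\Wg^\Psi=\nabla^\perp(\Psi(x)\chi(y/h))$. Then $\partial_yW^\Psi_1=\Psi\chi''(y/h)h^{-2}$. The three other entries of $\nabla\Wg^\Psi$ are bounded by $C((1+|h_{xx}|)h^{-1}+|h_x|h^{-2})$. Since
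\[\int_0^Lh_x^2h^{-3}=\frac12\int_0^Lh_{xx}h^{-2}\le C(\RR/\eps)^{1/2},\]
their squared norms in $L^2(\Omega_h)$ are at most $C(\eps^{-1}+(\RR/\eps)^{1/2})\le C\eps^{1/2}\RR$. Write $\Wg$ for the field with $\Psi=1$. As $\int_0^1(\chi'')^2=12$,
\begin{equation}\label{W}
\n{\nabla\Wg^\Psi}\le C\RR^{1/2},\qquad\int_{\Omega_h}\nabla\Wg:\nabla\Wg^\Psi=12\int_0^L\Psi h^{-3}+O(\eps^{1/2}\RR).
\end{equation}
Let $\BS V_h^0$ be the subspace of fields in $\BS V_h$ which vanish on $\Gamma_h$. A field $\wg\in\BS V^0_h$ has zero flux through each vertical section. Hence $\int\partial_yW_1\,\partial_yw_1=12\int h^{-3}w_1=0$, and so
\begin{equation}\label{W0}
\Big|\int_{\Omega_h}\nabla\Wg:\nabla\wg\Big|\le C\eps^{1/4}\RR^{1/2}\n{\nabla\wg}.
\end{equation}

We look for $\ug=-q\Wg+\vg$, with $\vg\in\BS V^0_h$, such that
\[\int_{\Omega_h}\big(\nu\nabla\ug:\nabla\wg+(\curl\ug)\ug^\perp\cdot\wg\big)=0\quad\text{for all }\wg\in\BS V^0_h .\]
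All these fields extend by zero to a fixed rectangle, so the constant in $\n\wg_{L^4}\le C\n{\nabla\wg}$ is uniform. Also $q\n{\nabla\Wg}\le C\RR^{-1/2}\le C\eps$. For small $\eps$, the contraction principle gives a solution $\vg$, unique in a ball of $\BS V_h^0$ of fixed radius. By \eqref{W0},
\begin{equation}\label{v}
\n{\nabla\vg}\le C(\eps^{1/4}\RR^{-1/2}+\RR^{-1})\le C\eps^{1/4}\RR^{-1/2},\qquad\n{\nabla\ug}\le C\eps .
\end{equation}

The variational Stokes solution operator maps $(\BS H^1)'$ to $\BS H^1$ and, by Theorem \ref{stokes}, $\BS L^2$ to $\BS H^2$. It therefore maps $\BS L^{4/3}\subset(\BS H^{1/2})'$ to $\BS H^{3/2}\subset\BS L^\infty$. Since $(\curl\ug)\ug^\perp\in\BS L^{4/3}$ and the inflow is in $\mathbf B$, we get $\ug\in\BS L^\infty$. Then $(\curl\ug)\ug^\perp\in\BS L^2$, and Theorem \ref{stokes} provides $p$ such that $(\ug,p)\in X_0$ solves \eqref{steady}. For $\eps\ge\eps_1$ these solutions are bounded in $X_0$, so $\zeta$ is bounded in $H^4$. Along a convergent sequence of parameters, any weak limit in $X_0$ is a solution satisfying \eqref{v}, hence the one we constructed. This proves continuity and compactness.

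Finally let $\psi\in H^2_0(\Gamma_s)$ and $\Psi=\int_0^x\psi$, so that $\n\Psi_{\mathcal C^2}\le C\n\psi_{H^2}$. Then $\Wg^\Psi\in\BS V_h$ equals $-\psi\e_2$ on $\Gamma_h$, and \eqref{green} gives
\[\int_0^L\TT_h(\ug,p)\psi=\int_{\Omega_h}\big(\nu\nabla\ug:\nabla\Wg^\Psi+(\curl\ug)\ug^\perp\cdot\Wg^\Psi\big).\]
The last term is at most $C\n{\nabla\ug}\n{\ug/h}\n{h\Wg^\Psi}_{L^\infty}\le C\eps^2\n\psi_{H^2}$. By \eqref{W}, \eqref{v} and $12\nu q\RR=P$,
\[a(\zeta,\psi)=\frac1\RR\int_0^L\Psi h^{-3}+O(\eps^{1/4})\n\psi_{H^2}.\]
Since $\Psi(r)=a(\phi_r,\psi)$, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}(ii)]
The probability measure $\RR^{-1}h^{-3}dr$ gives mass $O(\eps^2)$ to $[0,r_0]$. Move this mass to $r_0$. After decreasing $\eps_0$, we see that the function $\zeta$ of Lemma \ref{lub} satisfies the hypothesis of Lemma \ref{convex}(ii).

Let $q_*\in(0,c_1\eps_0^3)$ be the prescribed flux, and choose $\eps_1\in(0,\eps_0)$ with $c_2\eps_1^2<q_*$. Let $\pi$ be the projection of $\R$ onto $[\eps_1,\eps_0]$. The map
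\[(\varphi,P,\eps)\longmapsto\Big(\frac\zeta{\int\zeta},\ \frac{1-\eps}{\max\zeta},\ \pi(\eps+q_*-q)\Big)\]
is continuous and compact from $\mathcal S\times[P_-,P_+]\times[\eps_1,\eps_0]$ into itself. By Schauder's theorem it has a fixed point. By \eqref{flux}, $q<q_*$ if $\eps=\eps_1$ and $q>q_*$ if $\eps=\eps_0$. So at the fixed point $\eps_1<\eps<\eps_0$ and $q=q_*$. Moreover
\[\eta:=h-1=-(1-\eps)\frac\zeta{\max\zeta}=-P\zeta=A^{-1}\TT_h(\ug,p).\]
Thus $(\ug,p,\eta)$ is a stationary strong solution of \eqref{sys}, with $\min h=\eps\le(q_*/c_1)^{1/3}$. For small $q_*$, Theorem \ref{main}(i) gives another strong solution with the same data and $\min h>1/2$.
\end{proof}

\end{document}
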